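\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\smod}{smod}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cY}{\mathcal{Y}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{The Strict Modality of a Plane Curve Singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $C$ be a reduced germ of complex analytic plane curve. We compute the largest number of moduli of the singularities of the fibres of its versal deformation, that is, its strict modality for contact equivalence. The answer is a closed formula in the multiplicities of the infinitely near points of $C$. It requires neither genericity nor irreducibility, and it shows that the strict modality is a topological invariant.

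The main step is to prove that the formula is upper semicontinuous under arbitrary deformations. As an application, we describe the plane curve singularities of each strict modality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
How many moduli does a plane curve singularity have when all its deformations are allowed, and not only the equisingular ones? Can this number be read from the resolution? We answer both questions for every reduced germ.

Let $C=\{f=0\}$ be a reduced germ in $(\C^2,0)$ and let $(C_s)_{s\in S}$ be its semiuniversal deformation. The \emph{strict modality} $\smod(C)$ is the largest number of parameters on which the analytic type of the multigerm of $C_s$ at its singular points depends, for $s$ arbitrarily close to $0$ (Definition \ref{def:smod}). This is Arnold's modality, for contact equivalence, on the versal base. The word \emph{strict} comes from Wall's strictly unimodal singularities \cite{Wall83, DG}; here it indicates that all the singular points of a fibre are counted together.

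Let us recall what is known. Zariski \cite{Zariski} posed the problem of the moduli of a fixed equisingularity class of branches, and Hefez and Hernandes \cite{HH} gave the analytic classification. The dimension of the generic component of this moduli space was computed for one characteristic exponent by Delorme \cite{Delorme} and by Brian\c{c}on, Granger and Maisonobe \cite{BGM}, and for all branches by Genzmer \cite{Genzmer1}. Fortuny Ayuso and Rib\'on \cite{FR}, whose work is our starting point, recovered Genzmer's formula from the behaviour of the generic K\"ahler differentials under blow-up. Genzmer \cite{Genzmer2} has also given an algorithm for reducible curves. These dimension counts concern generic curves in a single equisingularity class.

For \emph{right} equivalence of functions one class is enough: by Gabrielov's theorem \cite{Gabrielov} the modality is the dimension of the $\mu$-constant stratum, and for two variables Wall \cite{Wall84} expressed it in terms of multiplicities. For curves, that is, for contact equivalence, Gabrielov's theorem fails (cf. \cite{Stevens}). For instance, the class of $y^3=x^7$ has no moduli, but this curve deforms to a class with one. Thus one has to control all the classes adjacent to $C$, and all the non-generic families inside them. As far as we know, the strict modality had been determined only through the classification of the first cases.

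Denote by $m_p$ the multiplicity of the strict transform of $C$ at an infinitely near point $p$. Two points are \emph{twins} if one lies in the first neighborhood of the other and they have the same odd multiplicity, at least $3$. Let $\pi(C)$ be the largest number of disjoint pairs of twins, and set
\begin{equation}\label{equ:M}
 M(C)=\sum_{m_p\geq 3}\left\lfloor \frac{(m_p-2)^2}{4}\right\rfloor+\pi(C).
\end{equation}

\begin{teo}\label{teo:main}
Every reduced germ of plane curve satisfies
\[ \smod(C)=M(C). \]
In particular, the strict modality depends only on the equisingularity class.
\end{teo}

For example, an ordinary point of multiplicity $m$ has strict modality $\lfloor (m-2)^2/4\rfloor$, and $y^3=x^N$ has strict modality $\lfloor N/6\rfloor$. The branch $y^5=x^{11}$ has strict modality $5$, whereas the generic component of its class has dimension $3$. The cases $M=0$ and $M=1$ give back the lists of simple and of strictly unimodal plane curve singularities, and the theorem provides the corresponding list for every value (Corollary \ref{cor:class}).

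\subsection{Semicontinuity}
We do not need to decide which classes are adjacent to $C$. We use instead the following obstruction to adjacency.

\begin{teo}\label{teo:semi}
Let $(C_t)_{t\in(\C,0)}$ be any deformation of a reduced germ of plane curve $C$. For small $t\neq 0$,
\[ \sum_{z\in \mathrm{Sing}(C_t)} M(C_t,z)\leq M(C). \]
\end{teo}

For other obstructions to adjacency, obtained from clusters and from semigroups, see \cite{AR, Kerner, BL}. The difficulty in Theorem \ref{teo:semi} is the term $\pi(C)$, which depends on the shape of the tree of infinitely near points and not only on the list of multiplicities. The proof is a dichotomy. If certain exceptional divisors of $C$ persist in the deformation, we cut the deformation into two smaller ones. Otherwise, the divisors which do not persist produce a numerical loss which compensates for any new twins.

Theorem \ref{teo:main} has two more ingredients. The first is that an equisingular family, generic or not, has at most $M$ moduli. Here we follow Genzmer \cite{Genzmer1, Genzmer2} in studying the cohomology of logarithmic vector fields through a general vector field tangent to the curve; we use the Lie bracket with that field in place of genericity. The second is a deformation of $C$ with $M(C)$ moduli. It is a variant of the classical splitting into ordinary multiple points \cite{ACampo, dJvS}.

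Section \ref{sec:setting} contains the definitions. Equisingular families are studied in section \ref{sec:equi}. Section \ref{sec:degen}, which is independent of section \ref{sec:equi}, proves Theorem \ref{teo:semi}. Theorem \ref{teo:main} and its consequences are in section \ref{sec:formula}.

\section{Multiplicities and strict modality}\label{sec:setting}
\subsection{Infinitely near points}\label{sub:clusters}
We consider the points equal or infinitely near to the origin $o$. We write $q\to p$ if $q$ is \emph{proximate} to $p$, that is, if $q$ lies on the exceptional divisor $E_p$ of $p$ or on a strict transform of it. Each $q\neq o$ is proximate to its immediate predecessor and to at most one other point. For a germ $g$, we denote by $e(g)$ the family of multiplicities of its strict transforms. Thus $m=e(f)$.

A \emph{vector} is an integer function $a=(a_p)$ with finite support. We set
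\[ a\cdot b=\sum a_pb_p,\qquad |a|=\sum a_p,\qquad \rho_p(a)=a_p-\sum_{q\to p}a_q, \]
\[ \ell(a)=\tfrac12(a\cdot a+|a|),\qquad \delta(a)=\tfrac12(a\cdot a-|a|). \]
The vector $a$ is \emph{consistent} if $\rho_p(a)\geq0$ for all $p$. Let $c^v$ be the vector with $\rho_v=1$ and $\rho_p=0$ for $p\neq v$. Then $a=\sum\rho_v(a)c^v$, and the order of $g$ along $E_v$ is $\ord_v(g)=c^v\cdot e(g)$. For consistent $a$, let
\[ I(a)=\{g\ :\ \ord_v(g)\geq c^v\cdot a\ \text{ for all } v\in\supp a\}. \]
We use the following classical facts (see \cite{Casas, Lipman}).
\begin{itemize}
\item $I(a)$ has colength $\ell(a)$, and $I(a)I(b)=I(a+b)$.
\item The blow-up of $I(a)$ is normal. Its exceptional curves are the $E_v$ with $\rho_v(a)>0$, on which $I(a)$ has degree $\rho_v(a)$. Its minimal resolution is the blow-up of the points of $\supp a$.
\item An ideal of finite colength whose base points have multiplicities $a$ is contained in $I(a)$. Its general element is a union of \emph{curvettes}, $\rho_v(a)$ of them at each $v$. These are branches whose strict transforms cross $E_v$ transversally, at distinct points outside any prescribed finite set. The $\delta$-invariant of such a union is $\delta(a)$.
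\item The intersection number of $g$ and $h$ is $e(g)\cdot e(h)$.
\item The conductor of $\{f=0\}$ is the image of $I(m^-)$, where $m^-_p=\max(m_p-1,0)$.
\end{itemize}

\subsection{The invariant $M$}
An \emph{odd chain} is a maximal sequence of points in which each one is in the first neighborhood of the preceding one and all have the same odd multiplicity, at least $3$. It may have length one. If $p$ belongs to an odd chain and is not its last point, its successor is the only point of $C$ proximate to $p$. Hence odd chains are disjoint, and one of length $k$ contributes $\lfloor k/2\rfloor$ to $\pi(C)$.

Let $u(C)$ be the number of odd chains of odd length. For $s\in\{1,3\}$, set
\begin{equation}\label{equ:U}
 U_s(C)=\sum_{m_p\geq s}\left\lfloor\frac{(m_p-s)^2}{4}\right\rfloor=\max_{a\geq0}\ \sum_p a_p(m_p-s-a_p).
\end{equation}
Separating even and odd multiplicities, we obtain
\begin{equation}\label{equ:2M}
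 2M=U_1+U_3-u .
\end{equation}
For a curve with several singular points, $M$, $U_s$ and $u$ denote the sums of the local values.

\subsection{Strict modality}\label{sub:smod}
Fix a small representative $(C_s)_{s\in S}$ of the semiuniversal deformation of $C$. Let $T^1_s$ be the direct sum of the Tjurina algebras of the singular points of $C_s$, and let $\tau(s)=\dim T^1_s$. By openness of versality (cf. \cite{GLS}), the Kodaira--Spencer map $T_sS\to T^1_s$ is onto. Its kernel is tangent to the submanifold, of codimension $\tau(s)$, along which the multigerm of $C_s$ at its singular points is constant. Thus an irreducible component $W$ of the constructible set
\[ S_k=\{s\in S:\tau(s)=k\} \]
is foliated by these submanifolds, and its number of moduli is $k-\codim W$. This number is also the rank of $T_sW\to T^1_s$ at a general $s\in W$.

\begin{defi}\label{def:smod}
The \emph{strict modality} $\smod(C)$ is the maximum of $k-\codim W$ over all $k$ and all components $W$ of $S_k$ with $0\in\overline{W}$.
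\end{defi}

\section{Equisingular families}\label{sec:equi}
The aim of this section is the following bound.

\begin{pro}\label{pro:equi}
Consider a family of singular reduced germs of plane curves over a manifold $W$, having a simultaneous embedded resolution. Let $C$ be its member at a general point $s$. The rank of the Kodaira--Spencer map at $s$ is at most
\[ \sum_{m_p\geq3}\left\lfloor\frac{(m_p-2)^2}{4}\right\rfloor+\varepsilon\ \leq\ M(C), \]
where $\varepsilon=1$ if the origin has a twin and $\varepsilon=0$ otherwise.
\end{pro}

\subsection{Logarithmic vector fields}
Let $X$ be an embedded resolution of $C$ obtained by blowing up $o$ and other points of $C$. We regard $X$ as a germ along its reduced exceptional divisor $E$. Denote by $\tilde C$ the strict transform, by $K$ the canonical divisor, and set $D=E+\tilde C$. Let $\Theta$ be the sheaf of vector fields tangent to $D$. It is locally free of rank two, with determinant $\cO(-K-D)$. For each component of $E$ there is an exact sequence
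\begin{equation}\label{equ:radial}
 0\to\cO_{E_v}\to\Theta|_{E_v}\to\cO_{E_v}(-K-D)\to0 .
\end{equation}
If $E_v=\{x=0\}$, the subsheaf is generated by $x\partial_x$, and we call its sections \emph{radial}. The quotient consists of the vector fields on $E_v$ vanishing at the singular points of $D$.

Let $L$ be the largest cycle supported on $E$ such that $H^0(\Theta(-L))=H^0(\Theta)$. Let $B$ be the union of the components along which all global sections of $\Theta(-L)$ are radial, and let $A=E-B$. Define $\Theta'\subset\Theta(-L)$ as the subsheaf of sections which are radial along each component of $B$. Then
\begin{equation}\label{equ:theta}
 \Theta(-L-B)\subset\Theta',\qquad H^0(\Theta')=H^0(\Theta),\qquad [\Theta,\Theta']\subset\Theta' .
\end{equation}
The last property holds because the local flows of $\Theta$ preserve $\Theta'$. Fix a general $\xi\in H^0(\Theta)$. As a section of $\Theta(-L)$, it does not vanish identically on any $E_v$, and it is not radial along any component of $A$. The bracket with $\xi$ induces a linear map
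\[ \mathrm{ad}_\xi:H^1(X,\Theta)\to H^1(X,\Theta'). \]

\begin{lem}\label{lem:kernel}
The rank in Proposition \ref{pro:equi} is at most $\dim\ker\mathrm{ad}_\xi$.
\end{lem}
\begin{proof}
A vector in $T_sW$ gives a first order deformation of $(X,D)$, hence a class $\theta\in H^1(\Theta)$. If $\theta=0$, taking global functions shows that the deformation of $C$ is trivial to first order. So it suffices to prove $\mathrm{ad}_\xi\theta=0$.

Since $s$ is general, $L$ and $B$ are constant near $s$, and by generic base change $\xi$ extends to a vector field on the family which is tangent to the fibres and to $D$. On each fibre this extension is a section of $\Theta'$. In local trivializations it has the form $\xi+\epsilon\eta_i$ modulo $\epsilon^2$, with $\eta_i$ a section of $\Theta'$. If $(\theta_{ij})$ is the cocycle of these trivializations, then $[\xi,\theta_{ij}]=\pm(\eta_i-\eta_j)$, as required.
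\end{proof}

\subsection{Surjectivity of the bracket}
We first treat the components which are invariant by the foliation defined by $\xi$.

\begin{lem}\label{lem:vanish}
$H^1(\Theta'|_Z)=0$ for every effective cycle $Z$ supported on $A$.
\end{lem}
\begin{proof}
Let $Q=\Theta'/\cO\xi$. Since $H^1(\cO_Z)=0$, it suffices to show $H^1(Q|_Z)=0$. Take a minimal $Z$ for which this fails, and a component $E_v$ of $Z$. By minimality, $Q(E_v-Z)|_{E_v}$ has non-zero $H^1$. As $\xi$ is not radial along $E_v$, the radial sections give, by \eqref{equ:theta}, a map $\cO_{E_v}(-L-B)\to Q|_{E_v}$ with cokernel of finite length. Therefore
\[ (E_v-Z-L-B)\cdot E_v\leq-2=(K+E_v)\cdot E_v . \]
The image of $\xi$ in the quotient of \eqref{equ:radial}, twisted by $-L$, is a non-zero section with $z_v=-(K+D+L)\cdot E_v\geq0$ zeros. If $A_0$ is the support of $Z$, the inequality reads
\[ (Z-A_0)\cdot E_v\geq z_v+(A-A_0+\tilde C)\cdot E_v\geq0 . \]
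This holds for all $E_v\subset A_0$, so $Z=A_0$ by negative definiteness. Consequently all the $z_v$ vanish, and the other components of $D$ which meet $A_0$ belong to $B$.

We conclude with an argument of Camacho \cite{Camacho}. Since $z_v=0$, the foliation defined by $\xi$ is regular at the points of $A_0$ which are smooth on $D$. At a corner $E_v\cap E_w=\{x=y=0\}$, with $E_v=\{x=0\}\subset A_0$, it is given by $a\,x\partial_x+b\,y\partial_y$ with $b(0)\neq0$. If $E_w\subset B$, then $y$ divides $a$ and the foliation is regular. If $E_w\subset A_0$, then $a(0)\neq0$ too, and the Camacho--Sad indices of $E_v$ and $E_w$ are $\lambda_{vw}=a(0)/b(0)$ and $\lambda_{wv}=1/\lambda_{vw}$. The index theorem \cite{CS} gives $\sum_w\lambda_{vw}=E_v^2$. The dual graph of $A_0$ has no cycles, so there are numbers $k_v\in\C^*$ with $k_w=-\lambda_{vw}k_v$ at every corner of $A_0$. Then $(\sum k_wE_w)\cdot E_v=0$ for all $E_v\subset A_0$. This is impossible, because the intersection matrix is invertible.
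\end{proof}

\begin{lem}\label{lem:onto}
The map $\mathrm{ad}_\xi$ is surjective.
\end{lem}
\begin{proof}
Choose a general point on each component of $B$. Near it there are coordinates such that $B=\{x=0\}$ and $\xi=g\,x^{l+1}\partial_x$, where $g$ is a unit and $l$ is the coefficient of that component in $L$. The sheaf $\Theta'$ is generated there by $x^{l+1}\partial_x$ and $x^{l+1}\partial_y$. Let $\Lambda$ be the union of the curves $\{y=0\}$.

The sheaf $\cO(\Lambda)$ is the pull-back of a relatively ample sheaf by the contraction $\psi$ of $A$ (cf. subsection \ref{sub:clusters}). Lemma \ref{lem:vanish} and the theorem on formal functions give $R^1\psi_*\Theta'=0$. Hence $H^1(\Theta'(N\Lambda))=0$ for large $N$. In other words, $H^1(\Theta')$ is spanned by the coboundaries of the polar parts
\[ y^{-N}x^{l+1}(a\,\partial_x+b\,\partial_y),\qquad a,b\in\C\{x,y\}. \]
Choose $h$ with $g\,\partial_xh=b$. The difference between this polar part and $[\xi,y^{-N}h\,\partial_y]$ belongs to $\cO(N\Lambda)\xi$. Its coboundary comes from $H^1(\cO_X)=0$, and the result follows.
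\end{proof}

\subsection{Proof of Proposition \ref{pro:equi}}
By Lemmas \ref{lem:kernel} and \ref{lem:onto}, and by \eqref{equ:theta}, the rank is at most
\[ h^1(\Theta)-h^1(\Theta')=-\chi(\Theta/\Theta'). \]
In the rest of the proof only the points blown up in $X$ are considered. Let $r_v$ be the number of them which are proximate to $v$, so that $E_v^2=-1-r_v$ and $K\cdot E_v=r_v-1$. The sheaf $\Theta/\Theta'$ is an extension of $\Theta|_L$ by $\bigoplus_{E_v\subset B}\cO_{E_v}(-K-D-L)$. Riemann--Roch gives
\begin{align*}
 -\chi(\Theta/\Theta')&=(2K+D+L)\cdot L+\sum_{E_v\subset B}\big((K+D+L)\cdot E_v-1\big)\\
 &=(2K+D+L)\cdot(L+B)-\sum_{E_v\subset B}r_v .
\end{align*}
Use the total transforms of the exceptional divisors as a basis of numerical classes. The intersection form is then minus the standard product. The coordinates of $K$ are all $1$, those of $\tilde C$ are $-m_p$, and those of $A$ are
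\[ \alpha_p=[E_p\subset A]-\sharp\{v: p\to v,\ E_v\subset A\}\in\{1,0,-1,-2\}, \]
where $[\,\cdot\,]$ is $1$ if the condition holds and $0$ otherwise. The coordinates of $-(2K+D+L)$ and of $L+B$ at $p$ are integers with sum $m_p-2-\alpha_p$. Thus
\begin{equation}\label{equ:chi}
 -\chi(\Theta/\Theta')\leq\sum_p\left\lfloor\frac{(m_p-2-\alpha_p)^2}{4}\right\rfloor-\sum_{E_v\subset B}r_v .
\end{equation}
For each $p$ we have
\begin{equation}\label{equ:floor}
 \left\lfloor\frac{(m_p-2-\alpha_p)^2}{4}\right\rfloor-\left\lfloor\frac{(m_p-2)^2}{4}\right\rfloor
 \leq\frac{\alpha_p^2-(m_p-2)\alpha_p}{2}-[\alpha_p=-2],
\end{equation}
and the inequality is strict if $\alpha_p=1$ and $m_p$ is even. Let $\kappa$ be the number of connected components of $A$. Then
\[ \sum\alpha_p^2=2\kappa+\sum_{E_v\subset A}(r_v-1),\qquad
 \sum(m_p-2)\alpha_p=\sum_{E_v\subset A}(\tilde C\cdot E_v+2r_v-2). \]
Let us bound $\kappa$ by following the blow-ups. The blow-up of $p\neq o$ increases the number of components of $A$ by at most one. It does so only if $E_p\subset A$ and $p$ lies on components of $B$ alone, or if $\alpha_p=-2$. Hence
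\[ \kappa\leq[E_o\subset A]+\sum_{E_v\subset B}r_v+\sharp\{p:\alpha_p=-2\}. \]
Substituting in \eqref{equ:chi}, we obtain
\[ -\chi(\Theta/\Theta')\leq\sum_p\left\lfloor\frac{(m_p-2)^2}{4}\right\rfloor+[E_o\subset A]-\frac12\sum_{E_v\subset A}(r_v+\tilde C\cdot E_v-1). \]
Points of multiplicity $1$ or $2$ do not contribute to the first sum, and the terms of the last sum are non-negative. The integer on the left can therefore exceed the first sum only by $1$. This requires that $E_o\subset A$, that $m_o$ be odd, and that $r_o+\tilde C\cdot E_o=1$. Since $m_o\geq2$, the last condition means $r_o=1$ and $\tilde C\cdot E_o=0$. Then $o$ has a twin. \qed

\section{Degenerations}\label{sec:degen}
Let $\cO=\C[[t,x,y]]$, and denote reduction modulo $t$ by a subscript $0$. A \emph{degeneration} is an element $F\in\cO$ such that $f=F_0$ defines a reduced curve. Its \emph{generic fibre} $F_\eta$ is the curve defined by $F$ in the regular surface $\Spec\cO[1/t]$. Replacing $t$ by a root, we always assume that the proper and infinitely near points of multiplicity at least $2$ of $F_\eta$ are rational over $\C((t))$. They form a finite set $\cK$. We write $n=(n_i)_{i\in\cK}$ for the multiplicities of $F_\eta$, and $m$ for those of $f$.

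If $F$ is convergent, $F_\eta$ has the same trees of multiplicities as the fibre over a small $t\neq0$. Thus Theorem \ref{teo:semi} follows from the next statement, which we prove in this section.

\begin{teo}\label{teo:formal}
Every degeneration satisfies $M(F_\eta)\leq M(f)$.
\end{teo}

\subsection{Limits of vectors}
The notation of subsection \ref{sub:clusters} applies to vectors on $\cK$. For $G\in\cO$, we denote by $e(G)$ the vector of multiplicities of its generic fibre at the points of $\cK$. It is consistent.

Given a consistent vector $a$ on $\cK$, let $J(a)\subset\cO$ be the contraction of the corresponding ideal of $\cO[1/t]$. The quotient $\cO/J(a)$ is finite and torsion-free over $\C[[t]]$, so that $J(a)_0$ has colength $\ell(a)$. A \emph{general element} of $J(a)$ is a general $\C$-linear combination $P$ of generators. It satisfies $e(P)=a$, and $P_0$ is general in $J(a)_0$.

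\begin{defi}
The \emph{limit} $\bar a$ of $a$ is the vector of multiplicities of the base points of $J(a)_0$.
\end{defi}

\begin{lem}\label{lem:basic}
Let $a$ be consistent on $\cK$, and let $G,H\in\cO$ with $G_0,H_0\neq0$.
\begin{enumerate}
\item $\ell(\bar a)\leq\ell(a)$, with equality if and only if $J(a)_0=I(\bar a)$.
\item If $G_0$ and $H_0$ are coprime, $e(G)\cdot e(H)\leq e(G_0)\cdot e(H_0)$. In particular, $a\cdot e(G)\leq\bar a\cdot e(G_0)$.
\item If $G$ is irreducible and $G_0$ is reduced with $\nu$ branches, the $\delta$-invariant of $G_0$ is at least $\delta(e(G))+\nu-1$.
\item $I(m^-)\subset J(n^-)_0$, where $n^-_i=n_i-1$.
\end{enumerate}
\end{lem}
\begin{proof}
Item (1) follows from $J(a)_0\subset I(\bar a)$. For (2), the ring $\cO/(G,H)$ is free over $\C[[t]]$ of rank $e(G_0)\cdot e(H_0)$, and we apply the intersection formula on the generic fibre. The second inequality is the case of a general $H\in J(a)$.

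Item (3) is Teissier's \cite{Teissier}; let us recall the argument. Let $R=\cO/(G)$ and let $\tilde R$ be its normalization, which is Cohen--Macaulay. Then $\tilde R/t\tilde R$ lies between $R/tR$ and its normalization. Hence $\tilde R/R$ is free over $\C[[t]]$, of rank at least $\delta(e(G))$. As $G$ is irreducible, $\tilde R/t\tilde R$ is local. It has $\nu$ branches, so its $\delta$-invariant is at least $\nu-1$.

For (4), take $R=\cO/(F)$. Since $R$ is Gorenstein and $\tilde R$ is Cohen--Macaulay, the conductor $\Hom_R(\tilde R,R)$ surjects onto $\Hom(\tilde R/t\tilde R,R/tR)$, which contains the conductor of $R/tR$. The preimage in $\cO$ of the conductor of $R$ is contained in $J(n^-)$.
\end{proof}

\subsection{Good and bad points}
The following notion expresses that an exceptional divisor of $f$ persists in the degeneration.

\begin{defi}
A point $v$, equal or infinitely near to the origin of the special fibre, is \emph{good} if there is a consistent vector $\gamma^v$ on $\cK$ such that
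\[ \overline{\gamma^v}=c^v,\qquad \ell(\gamma^v)=\ell(c^v),\qquad |\gamma^v|=|c^v|,\qquad \gamma^v\cdot n=c^v\cdot m . \]
Otherwise $v$ is \emph{bad}. We fix a vector $\gamma^v$ for each good $v$. Notice that $\gamma^v\cdot\gamma^v=c^v\cdot c^v$ and $J(\gamma^v)_0=I(c^v)$.
\end{defi}

\begin{pro}\label{pro:loss}
We have $U_1(F_\eta)\leq U_1(f)$. Moreover, if $a_i=\lfloor n_i/2\rfloor-1$, then
\[ U_3(F_\eta)\leq\sum_p\bar a_p(m_p-3-\bar a_p)-\sum_{v\ \mathrm{bad}}\rho_v(\bar a). \]
\end{pro}
\begin{proof}
The vectors $a$ and $a'=(\lfloor(n_i-1)/2\rfloor)_i$ are consistent, because $n$ is. By Lemma \ref{lem:basic} and \eqref{equ:U},
\[ U_1(F_\eta)=a'\cdot n-2\ell(a')\leq\overline{a'}\cdot m-2\ell(\overline{a'})\leq U_1(f). \]
Similarly, $U_3(F_\eta)=a\cdot n-2|a|-2\ell(a)$ and $\ell(\bar a)\leq\ell(a)$. So it remains to prove
\begin{equation}\label{equ:loss}
 (\bar a\cdot m-a\cdot n)+2(|a|-|\bar a|)\geq\sum_{v\ \mathrm{bad}}\rho_v(\bar a).
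\end{equation}
Let $P$ be general in $J(a)$. The right hand side counts the branches of $P_0$ which are curvettes at bad points. Let $G$ be an irreducible factor of $P$, and suppose that $G_0$ consists of curvettes at $v_1,\ldots,v_\nu$. Set $\gamma=e(G)$ and $c=c^{v_1}+\cdots+c^{v_\nu}$. The left hand side of \eqref{equ:loss} is the sum, over the factors $G$, of
\[ d(G)=(c\cdot m-\gamma\cdot n)+2(|\gamma|-|c|). \]
The first term is non-negative by Lemma \ref{lem:basic}(2). The inclusion $J(\gamma)\cdot(P/G)\subset J(a)$ gives $J(\gamma)_0\subset I(c)$, by comparing orders at the points of $\supp\bar a$. Hence $\ell(\gamma)\geq\ell(c)$. By Lemma \ref{lem:basic}(3),
\[ |\gamma|-|c|=\big(\ell(\gamma)-\ell(c)\big)+\big(\delta(c)-\delta(\gamma)\big)\geq\nu-1 . \]
If $\nu\geq2$, we get $d(G)\geq2(\nu-1)\geq\nu$. If $\nu=1$, then $d(G)\geq0$, and $d(G)=0$ forces equality in all these inequalities. In that case $J(\gamma)_0=I(c^{v_1})$ and $v_1$ is good. This proves \eqref{equ:loss}.
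\end{proof}

\subsection{The model of a set of good points}
Let $V$ be a finite non-empty set of good points such that
\begin{equation}\label{equ:compatible}
 \gamma^v\cdot\gamma^w=c^v\cdot c^w\qquad\text{for all } v,w\in V.
\end{equation}
This is automatic if $V$ has one element. Set $\gamma=\sum_V\gamma^v$ and $c=\sum_Vc^v$. Let $\cY\to\Spec\cO$ be the blow-up of $\prod_VJ(\gamma^v)$.

For any integers $N_v\geq0$, the ideal $J(\sum N_v\gamma^v)_0$ contains $\prod I(c^v)^{N_v}$. Both have the same colength by \eqref{equ:compatible}, so they are equal. Nakayama's lemma gives $J(\sum N_v\gamma^v)=\prod J(\gamma^v)^{N_v}$. Thus the Rees algebra of $J(\gamma)$ reduces modulo $t$ to that of $I(c)$. We conclude that $\cY$ is flat over $\C[[t]]$ and that its special fibre is the normal surface $Y$ obtained by blowing up $I(c)$. The exceptional curves of $Y$ are the $E_v$, for $v\in V$. Those of the generic fibre $Y_\eta$ are the $E_i$ with $\rho_i(\gamma)>0$.

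Each point of $\cK\setminus\supp\gamma$ lies over a closed point of $Y_\eta$, and thus \emph{specializes} to a closed point of $Y$.

\begin{lem}\label{lem:factor}
Let $G\in\cO$ satisfy $G_0\neq0$ and $\gamma\cdot e(G)=c\cdot e(G_0)$. Then its strict transform $\tilde G\subset\cY$ cuts $Y$ along the strict transform of $G_0$.

Moreover, let $z$ be a smooth closed point of $Y$, and let $\mu_v$ be the intersection number at $z$ of $E_v$ with the strict transform of $G_0$. There is a factor $G_z$ of $G$ such that $(G_z)_0$ consists of the branches of $G_0$ through $z$, and
\[ e_i(G_z)=\begin{cases}
 \sum_V\mu_v\gamma^v_i&\text{if } i\in\supp\gamma,\\
 0&\text{if $i\notin\supp\gamma$ and $i$ does not specialize to $z$.}
\end{cases} \]
\end{lem}
\begin{proof}
The divisor of $G$ on $\cY$ is $\tilde G+\sum\ord_i(G)\overline{E_i}$. Restrict it to $Y$ and take the degree of its exceptional part with respect to the ample sheaf $J(\gamma)\cO_\cY$. The total is $c\cdot e(G_0)$. By flatness, the divisors $\overline{E_i}$ contribute $\sum\ord_i(G)\rho_i(\gamma)=\gamma\cdot e(G)$. Hence $\tilde G$ contains no $E_v$, which is the first assertion.

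It follows that $\tilde G$ is finite over the complete local ring $\cO$, so each of its irreducible components has only one closed point. Let $G_z$ be the product of the irreducible factors whose closed point is $z$. Only the first case of the formula remains to be shown.

As $\cY$ is regular at $z$, the divisor $\tilde G_z$ is Cartier. It has the same degree as $\prod J(\gamma^v)^{\mu_v}\cO_\cY$ on each $E_v$. By flatness, the same is true on each exceptional curve of $Y_\eta$. Since $\tilde G_z$ avoids the singular points of $Y_\eta$, the strict transform of $G_z$ on the blow-up of $\supp\gamma$ meets each $E_i$ with intersection number $\rho_i(\sum\mu_v\gamma^v)$. These numbers determine the multiplicities on $\supp\gamma$.
\end{proof}

We apply this to adjoint curves in order to verify \eqref{equ:compatible}.

\begin{lem}\label{lem:adjoint}
Let $v$ be good, and assume that $2\leq m_q<m_v$ for some $q\to v$. Then $n^--\gamma^v$ is consistent, and $\gamma^v\cdot\gamma^w=c^v\cdot c^w$ for every good $w$ with $m_w\geq1$.
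\end{lem}
\begin{proof}
Let $H$ be general in $J(n^-)$, so that $e(H)=n^-$. By items (2) and (4) of Lemma \ref{lem:basic}, and because $w$ is good,
\begin{equation}\label{equ:adjoint}
 \gamma^w\cdot n^-\leq\ord_w(H_0)\leq c^w\cdot m^-=\gamma^w\cdot n^- .
\end{equation}
The same holds for $v$, so Lemma \ref{lem:factor} applies to $H$ with $V=\{v\}$.

The hypothesis implies $\rho_v(m^-)>0$. Thus $I(m^-)$ cuts on $E_v$ a linear system of positive degree without base points. As $I(m^-)\subset J(n^-)_0$, and both ideals have the same order along $E_v$, the curve $H_0$ has a branch crossing $E_v$ transversally at a point $z$ outside any prescribed finite set. For such a $z$ we have $e(H_z)=\gamma^v$ and $\ord_w((H_z)_0)=c^v\cdot c^w$.

Hence $n^--\gamma^v=e(H/H_z)$ is consistent. Lemma \ref{lem:basic}(2) gives
\[ \gamma^w\cdot\gamma^v\leq\ord_w((H_z)_0),\qquad \gamma^w\cdot(n^--\gamma^v)\leq\ord_w((H/H_z)_0). \]
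The sum of these inequalities is an equality by \eqref{equ:adjoint}, so both are equalities.
\end{proof}

\subsection{Cutting a degeneration}
\begin{defi}
A point $q\neq o$ is \emph{admissible} if $m_q\geq3$ and $q$ is not a twin of its predecessor. It is a \emph{cut point} if, moreover, all the points to which it is proximate are good.
\end{defi}

\begin{pro}\label{pro:cut}
If $F$ has a cut point, there are degenerations $F'$ and $F''$ such that
\[ M(F'_0)+M(F''_0)=M(f),\qquad M(F'_\eta)+M(F''_\eta)\geq M(F_\eta), \]
and both $F'_0$ and $F''_0$ have fewer points of multiplicity at least $3$ than $f$.
\end{pro}
\begin{proof}
Let $q$ be a cut point and $V=\{v:q\to v\}$. If $V=\{v,w\}$, with $w$ the predecessor of $q$, then $w\to v$ and $m_v\geq m_w+m_q>m_q$. Thus \eqref{equ:compatible} holds by Lemma \ref{lem:adjoint}. Consider the model $\cY$ of $V$. The point $q$ is a smooth point of $Y$, and Lemma \ref{lem:factor} applies to $F$ with $z=q$. The corresponding intersection numbers satisfy $\mu_v\geq m_q$.

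Let $F''$ be a local equation of $\tilde F$ in the completed local ring of $\cY$ at $q$, which is a power series ring in two variables over $\C[[t]]$. Let $F'$ be obtained from $F$ by replacing the factor $F_q$ with a product of $\mu_v$ general elements of $J(\gamma^v)$, for each $v\in V$.

The curve $F''_0$ is the strict transform of $f$ at $q$. The curve $F'_0$ is obtained from $f$ by replacing the branches through $q$ with $\mu_v$ general curvettes at each $v\in V$. It is reduced and does not pass through $q$. Its multiple points are those of $f$ which are not equal or infinitely near to $q$, with the same multiplicities. Since $q$ is admissible, no twins of $f$ have been separated. This proves the assertions on the special fibres.

Let $\cK''$ be the set of points of $\cK\setminus\supp\gamma$ which specialize to $q$, and let $\cK'$ be its complement in $\cK$. By Lemma \ref{lem:factor}, $F'_\eta$ has multiplicities $n$ on $\cK'$. Clearly, $F''_\eta$ has multiplicities $n$ on $\cK''$. It only remains to show that no twins of $F_\eta$ have been separated.

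Suppose that $i\in\cK'$ and its successor $j\in\cK''$ are twins. Then $i\in\supp\gamma$, so $\gamma^v_i>0$ for some $v\in V$. Semicontinuity of the multiplicity for $F''$, and Lemma \ref{lem:factor}, give
\[ n_j\leq m_q\leq\mu_v\gamma_i^v\leq n_i=n_j . \]
Thus $m_q$ is odd. Since $q$ is admissible, we have $m_q<m_v$, and $n^--\gamma^v$ is consistent by Lemma \ref{lem:adjoint}. But $j$ is the only point of $\cK$ proximate to $i$, and $\gamma^v_j=0$. Hence $\rho_i(n^--\gamma^v)=-\gamma^v_i<0$, a contradiction.
\end{proof}

\subsection{Degenerations without cut points}
\begin{pro}\label{pro:nocut}
If $F$ has no cut point and $f$ has $k$ odd chains, then
\[ U_3(f)-U_3(F_\eta)\geq k-1 . \]
\end{pro}
\begin{proof}
Call a point \emph{odd} if its multiplicity is odd and at least $3$. Let $\mathcal B$ be the set of bad points of multiplicity at least $3$ which are not twins of a successor. Set
\[ d_p=\sharp\{v\in\mathcal B:p\to v\}\leq2,\qquad \alpha_p=[p\in\mathcal B]-d_p . \]
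An admissible point is not proximate to a point which is the twin of its successor. Since there is no cut point, $d_p\geq1$ for every admissible $p$.

Let $b_p=\max(\lfloor m_p/2\rfloor-1,0)$. We claim that
\begin{equation}\label{equ:rho}
 \rho_v(b)\geq\sharp\{p\ \text{odd}:p\to v\}\qquad\text{for } v\in\mathcal B .
\end{equation}
Let $p_1,\ldots,p_r$ be the points of multiplicity at least $3$ proximate to $v$, and suppose that $h$ of them are odd. The case $r=0$ is clear. Otherwise $\rho_v(b)=\theta+r-1$, where $\theta=\lfloor m_v/2\rfloor-\sum\lfloor m_{p_j}/2\rfloor\geq0$. This settles the case $h<r$. If $h=r\geq2$, then $\theta\geq1$ because $m_v\geq\sum m_{p_j}$. If $h=r=1$, then $m_v>m_{p_1}$ by the definition of $\mathcal B$, and again $\theta\geq1$. The claim follows.

Take $\bar a$ as in Proposition \ref{pro:loss} and write $\bar a=b+\epsilon$. Then
\[ U_3(f)-\sum_p\bar a_p(m_p-3-\bar a_p)\geq\sum_{p\ \mathrm{odd}}\epsilon_p^2+\sum_{p\ \mathrm{not\ odd}}\epsilon_p(\epsilon_p+1). \]
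Indeed, the terms on both sides agree if $m_p\geq2$, and $\epsilon_p=\bar a_p\geq0$ if $m_p\leq1$. Since $\bar a$ is consistent, \eqref{equ:rho} gives
\[ \sum_{v\ \mathrm{bad}}\rho_v(\bar a)\geq\sum_{v\in\mathcal B}\rho_v(\bar a)\geq\sum_{p\ \mathrm{odd}}d_p+\sum_p\alpha_p\epsilon_p . \]
By Proposition \ref{pro:loss}, we obtain
\[ U_3(f)-U_3(F_\eta)\geq\sum_{p\ \mathrm{odd}}\big(\epsilon_p(\epsilon_p+\alpha_p)+d_p\big)+\sum_{p\ \mathrm{not\ odd}}\epsilon_p(\epsilon_p+1+\alpha_p). \]
For integers $\epsilon$ and $\beta$, the product $\epsilon(\epsilon+\beta)$ is non-negative if $|\beta|\leq1$, and at least $-1$ if $|\beta|=2$.

Thus each term of the first sum is at least $\min(d_p,1)$, since $\alpha_p=-2$ implies $d_p=2$. The first point of an odd chain is admissible unless it is $o$. So the first sum is at least $k-1$ if $o$ is odd, and at least $k$ otherwise.

In the second sum, a point $p\neq o$ is either admissible or outside $\mathcal B$. In both cases $-2\leq\alpha_p\leq0$, and its term is non-negative. The term of $o$, which is present only if $o$ is not odd, is at least $-1$. The result follows.
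\end{proof}

\subsection{Proof of Theorem \ref{teo:formal}}
We use induction on the number of points of multiplicity at least $3$ of $f$. If $F$ has a cut point, we apply the induction hypothesis to the two degenerations of Proposition \ref{pro:cut}. Otherwise, which includes the initial case, equation \eqref{equ:2M} and Propositions \ref{pro:loss} and \ref{pro:nocut} give
\[ 2M(F_\eta)\leq U_1(F_\eta)+U_3(F_\eta)\leq U_1(f)+U_3(f)-k+1\leq2M(f)+1, \]
because $u(f)\leq k$. As $M$ is an integer, $M(F_\eta)\leq M(f)$. \qed

\section{The modality formula}\label{sec:formula}
We now prove the two inequalities of Theorem \ref{teo:main}.

\subsection{The upper bound}
Let $W$ be a component of $S_k$ with $0\in\overline W$. On a Zariski open dense subset of $W$, the trees of multiplicities of $C_s$ are constant, and locally each singular point moves in a family with a simultaneous embedded resolution. By subsection \ref{sub:smod} and Proposition \ref{pro:equi}, applied to each singular point,
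\[ k-\codim W\leq M(C_s) \]
for general $s\in W$. The curve selection lemma provides an arc through $0$ whose other points lie in that open subset. Theorem \ref{teo:semi} gives $M(C_s)\leq M(C)$. Therefore $\smod(C)\leq M(C)$.

\subsection{The lower bound}
We need an estimate of the Tjurina number $\tau(g)$ for two kinds of germs.

\begin{lem}\label{lem:tau}
Let $g$ be a reduced germ and $m\geq3$.
\begin{enumerate}
\item If $g\in(x,y)^m$, then $\tau(g)\geq\big(\tfrac12m(m+1)-2\big)+\lfloor(m-2)^2/4\rfloor$.
\item If $g\in(x^2,y)^m$ and $m$ is odd, then
\[ \tau(g)\geq\big(m(m+1)-3\big)+2\lfloor(m-2)^2/4\rfloor+1 . \]
\end{enumerate}
\end{lem}
\begin{proof}
Give $x,y$ the weights $1,w$, where $w=1$ in (1) and $w=2$ in (2), and let $d=wm$. Let $h(j)$ be the number of monomials of weight at most $j$. The Tjurina ideal is generated by $g_x$, $g_y$ and $xg_x+wyg_y-d\,g$. Their weighted orders are at least $d-1$, $d-w$ and $d+1$. Working modulo the monomials of weight greater than $d+j$, we get
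\[ \tau(g)\geq h(d+j)-h(j+1)-h(j+w)-h(j-1). \]
In (1), $h(j)=\binom{j+2}{2}$ and the right hand side is $\tfrac12m(m+1)-2+(j+1)(m-3-j)$. We take $j=\lfloor m/2\rfloor-2$. In (2), $h(j)=\lfloor(j+2)^2/4\rfloor$, and $j=m-3$ gives $(3m^2-2m-1)/2$, which is the stated value.
\end{proof}

Choose $\pi(C)$ disjoint pairs of twins. Order the points with $m_p\geq3$ so that each comes after its predecessors and the two points of each chosen pair are consecutive. Starting from $(\C^2,0)\times(\C,0)$, blow up successively sections over $(\C,0)$ which pass through these points for $t=0$. For the second point of a chosen pair, take the section inside the exceptional divisor of the first one. For every other point, take a section which avoids all the previous exceptional divisors when $t\neq0$ (cf. \cite{AR} for such families of clusters).

Consider the line bundle which imposes the multiplicities $m_p$ along the sections. On the special fibre it has non-negative degree on every exceptional curve, so its $H^1$ vanishes \cite{Lipman}. Hence its section $f$ extends to the family. We obtain a deformation of $C$ whose fibre, for $t\neq0$, has distinct singular points of the following kinds:
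\begin{itemize}
\item one as in Lemma \ref{lem:tau}(1), with $m=m_p$, for each point $p$ outside the chosen pairs;
\item one as in Lemma \ref{lem:tau}(2), in suitable coordinates, for each chosen pair of multiplicity $m$.
\end{itemize}
Adding a small general polynomial which satisfies the same conditions, we can assume that the multiplicities at these points are exactly the prescribed ones. By versality this curve corresponds to a point $s_0\in S$, which can be taken arbitrarily close to $0$.

A point of the first kind imposes $\frac12m(m+1)$ equations and its position depends on two parameters. A point of the second kind imposes $m(m+1)$ equations and depends on three parameters, namely its position and its tangent. For a given curve near $C_{s_0}$ there are only finitely many choices of these parameters. Thus the curves having such points form a set of codimension at most $N$ at $s_0$, where $N$ is the sum of the first parentheses in Lemma \ref{lem:tau}. By that lemma, $\tau(s)\geq N+M(C)$ on this set.

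It follows that some $S_k$ with $k\geq N+M(C)$ has codimension at most $N$ at points arbitrarily close to $0$. Hence $\smod(C)\geq M(C)$, and Theorem \ref{teo:main} is proved. \qed

\subsection{Consequences}
The first one restates the theorem in terms of Tjurina numbers.

\begin{cor}
In the semiuniversal deformation of $C$, the fibres with total Tjurina number at least $k$ form a set of codimension at least $k-M(C)$. Equality holds for some $k$.
\end{cor}

\begin{cor}\label{cor:class}
The strict modality of $C$ depends only on the weighted tree of its infinitely near points of multiplicity at least $3$. For each $k$, the singularities of strict modality $k$ correspond to the finitely many such trees for which \eqref{equ:M} equals $k$. In particular:
\begin{itemize}
\item $\smod(C)=0$ if and only if the tree is empty or $(3)$;
\item $\smod(C)=1$ if and only if it is $(3,3)$, $(3,3,3)$, $(4)$ or $(4,3)$;
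\item $\smod(C)=2$ if and only if it is $(3,3,3,3)$, $(3,3,3,3,3)$, $(4,3,3)$, $(4,3,3,3)$, $(4,4)$, $(4,4,3)$, $(5)$ or $(5,3)$.
\end{itemize}
\end{cor}
\begin{proof}
The value of $M$ bounds $m_o$, the number of points of multiplicity at least $4$ and the lengths of the odd chains. There are at most $m_o/3$ chains of multiplicity $3$, so the number of trees is finite. If $M\leq2$, then $m_o\leq5$, the tree is totally ordered, and the lists follow from \eqref{equ:M}.
\end{proof}

\begin{rem}
One can also define a contact modality by looking at one singular point of $C_s$ at a time. It is at most $M(C)$, with equality for ordinary multiple points, but it can be smaller. For $y^3=x^{12}$ it is at most $1$ by Proposition \ref{pro:equi}, whereas $M=2$. We do not compute this variant in general.
\end{rem}

\begin{rem}
A plane curve singularity has finitely many classes of ideals exactly when it is simple \cite{GK}, and at most one-parameter families of ideals exactly when it is simple or strictly unimodal \cite{Schappert, DG} (see \cite{DS} for two parameters). Theorem \ref{teo:main} shows that the number of parameters of ideals does not agree with the strict modality in general.

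Indeed, the union of twelve distinct lines $y=\lambda_ix$ has strict modality $25$. Let $R$ be its local ring and $\tilde R=\C\{x\}^{12}$ its normalization. Take a general subspace $V\subset\C^{12}$ of dimension $4$, so that $V+\lambda V$ has dimension $8$, and a linear map $\varphi:V\to\C^{12}/(V+\lambda V)$. The set
\[ \{v+xw: v\in V,\ w\in\varphi(v)\}+x^2\tilde R \]
is a fractional ideal of $R$, and these ideals form a family of dimension $32+16=48$. An isomorphism between two of them is the multiplication by a unit of $\tilde R$. The groups $R^*$ and $1+x^2\tilde R$ act trivially, so the isomorphism classes have dimension at most $24-3=21$. Thus the ideals of $R$ depend on at least $27$ parameters.
\end{rem}

\end{document}
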